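\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notationx}{Notation}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sone}{\mathcal{S}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
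\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Optimal rates and optimal regularity for memory loss in time-dependent expanding systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{memory loss, time-dependent dynamical systems, coupling, expanding maps, piecewise expanding maps, modulus of continuity}

\begin{abstract}
We determine the asymptotics of the best rate of exponential memory loss for compositions of $\mathcal{C}^2$ expanding circle maps. We also find the threshold of smoothness at which memory loss breaks down, for expanding maps and for slowly varying piecewise expanding maps.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We study systems whose law of motion changes at every step, so that the state at time $n$ is given by a composition $f_n\circ\cdots\circ f_1$. Such a system \emph{loses memory} if any two initial probability densities approach each other in $L^1$ as they evolve. Ott, Stenlund and Young~\cite{OSY} proved that this happens exponentially fast for arbitrary sequences of expanding maps with uniform $\mathcal{C}^2$ bounds, and for slowly varying sequences of enveloping piecewise $\mathcal{C}^2$ expanding maps of the circle. We ask what the true rate in their theorem is, and how much of the smoothness is needed. One picture lies behind both answers.

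\begin{example}
\textbf{Two wells.} Suppose a circle map stretches each of two disjoint arcs and folds it back onto itself. Between consecutive folds there must be a hole, on which the map runs around the circle, and through the holes the arcs exchange mass. To slow the exchange, one makes the map steep on the preimages of the holes and leaves its slope as small as possible elsewhere. The $k^{\text{th}}$ preimages are exponentially close to each other, so a bound on the smoothness of the map limits how far this can be pushed. It turns out that, to leading order, no expanding system on the circle keeps its memory longer than this one.
\end{example}

Let $\la>1$ be the minimal expansion and $\Ga$ the $\mathcal{C}^2$ bound. Our first result is that on the circle the best constant $\Lambda$ in the estimate $C\Lambda^n$ of \cite[Theorem~1]{OSY} satisfies
\[
1-\Lambda=\exp\Big(-(1+o(1))\frac{(\log\Ga)^2}{4\log\la}\Big),\qquad \Ga\to\infty .
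\]
A lower bound for $1-\Lambda$ of the same form holds on every manifold.

We then replace the $\mathcal{C}^2$ bound by a modulus of continuity $\om$ for the logarithm of the Jacobian. Memory is lost whenever
\begin{equation}\label{e:B}
\sum_{n\ge1}\exp\Big(-\sum_{k=0}^{n-1}\om(\la^{-k})\Big)=\infty ,
\end{equation}
a condition that allows unbounded distortion. Among moduli with $\sum\om(\la^{-k})^2<\infty$, it is also necessary. For $\om(t)=c/\log(1/t)$ it reads $c\le\log\la$. For $\om(t)=(\log(1/t))^{-a}$ with $a>1$, the worst-case rate is exactly of order $n^{-a}$. The same threshold and rates are obtained for the local and global theorems of~\cite{OSY} on piecewise expanding maps.

Other work on sequences of uniformly expanding maps, such as \cite{CR,DH,GOT}, uses H\"older or bounded variation hypotheses and the Lasota--Yorke inequalities they provide. Closest to our method is the paper of Berbee~\cite{Be}, who proved uniqueness of Gibbs measures on products of finite alphabets under the symbolic form of~\eqref{e:B}. His argument does not need translation invariance (see also~\cite{JOP}), and the auxiliary Markov chain used below is his. What we add to it is a coding of arbitrary expanding sequences, the distortion estimate behind the constant $\frac14$, a version for maps with no Markov structure, and the matching lower bounds. The example showing that~\eqref{e:B} is necessary is a quantitative form of Bowen's horseshoe of positive measure~\cite{Bo}.

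\begin{notationx}
We put $F_{n,j}=f_n\circ\cdots\circ f_j$, $F_{n,n+1}=\mathrm{id}$ and $F_n=F_{n,1}$. The normalized Riemannian measure is $m$, the norm of $L^1(m)$ is $\|\cdot\|$, and a \emph{density} is a probability density with respect to $m$. The transfer operator
\[
\cP_f\vp(x)=\sum_{y\in f^{-1}x}\frac{\vp(y)}{|\det Df(y)|}
\]
does not increase $\|\cdot\|$. The letter $C$ denotes constants that may change from line to line.
\end{notationx}

\section{Time-dependent expanding maps}\label{s:exp}

\subsection{Results}
Fix a closed connected Riemannian manifold $M$ of dimension $d$ and a number $\la>1$. A $\mathcal{C}^1$ map $f:M\to M$ is \emph{$\la$-expanding} if $|Df(x)v|\ge\la|v|$ for all tangent vectors. Let $\cE(\la,\Ga)$ be the set of $\la$-expanding $\mathcal{C}^2$ maps for which $Df$ and $\nabla Df$ have operator norms at most $\Ga$. Define
\[
\Lambda(\la,\Ga)=\sup\ \limsup_{n\to\infty}\|\cP_{F_n}(\vp-\psi)\|^{1/n},
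\]
the supremum being over all sequences $f_i\in\cE(\la,\Ga)$ and all positive Lipschitz densities $\vp,\psi$. This is the infimum of the constants for which \cite[Theorem~1]{OSY} holds, and that theorem says $\Lambda(\la,\Ga)<1$.

\begin{mtheorem}\label{t:rate}
For fixed $M$ and $\la$, as $\Ga\to\infty$,
\begin{equation}\label{e:upper}
\log\frac1{1-\Lambda(\la,\Ga)}\le(2d-1)\frac{(\log\Ga)^2}{4\log\la}+O(\log\Ga).
\end{equation}
If $M=\mathbb{R}^d/\mathbb{Z}^d$, then also
\begin{equation}\label{e:lower}
\log\frac1{1-\Lambda(\la,\Ga)}\ge\frac{(\log\Ga)^2}{4\log\la}-O(\log\Ga\,\log\log\Ga).
\end{equation}
In particular, the two bounds are asymptotically equal on the circle $\Sone=\mathbb{R}/\mathbb{Z}$.
\end{mtheorem}

\begin{remark}
The gap $1-\Lambda$ produced by the coupling in~\cite{OSY}, or by its explicit version in~\cite{KKM}, is exponentially small in the distortion constant, and so in $\Ga$. On tori of dimension $d\ge2$, Theorem~\ref{t:rate} gives the order of magnitude of $\log(1-\Lambda)$ but not the leading constant.
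\end{remark}

A \emph{modulus} is a continuous, concave, nondecreasing function $\om\not\equiv0$ on $[0,\infty)$ with $\om(0)=0$. A function $h$ \emph{has modulus $\om$} if $|h(x)-h(y)|\le\om(\dist(x,y))$. Let $\cF(\la,\om)$ be the set of $\la$-expanding maps for which $\log|\det Df|$ has modulus $\om$. No upper bound on $Df$ is imposed. For $n\ge0$ put
\[
v_n=\om(\la^{-n}),\qquad u_n=e^{-(v_0+\dots+v_{n-1})},\qquad U_n=u_0+\dots+u_n ,
\]
so that~\eqref{e:B} means $U_n\to\infty$. We call $(v_n)$ \emph{subexponential} if it is summable, $v_{n+1}/v_n\to1$, and
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1{v_n}\sum_{k=K}^{n-K}v_kv_{n-k}=0 .
\]
Examples are $v_n\sim cn^{-a}$ with $a>1$ and $v_n\sim e^{-cn^a}$ with $0<a<1$. An estimate in which $r_n$ appears is asserted for each of the following choices:
\begin{enumerate}[(a)]
\item $r_n=1/U_n$;
\item $r_n=v_n$, provided $(v_n)$ is subexponential;
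\item $r_n=e^{-\alpha n}$, provided $\om$ is H\"older, that is, $(v_n)$ decays exponentially.
\end{enumerate}
In case~(c), $\alpha>0$ is a constant that depends on the same data as $C$ and may also change from line to line.

\begin{mtheorem}\label{t:mod}
For every modulus $\om$ there is $C=C(M,\la,\om)$ such that for all $f_i\in\cF(\la,\om)$, all $H>0$ and all densities $\vp,\psi$ with modulus $H\om$,
\[
\|\cP_{F_n}(\vp-\psi)\|\le CHr_n\qquad\text{for all }n\ge0 .
\]
If~\eqref{e:B} holds, then $\|\cP_{F_n}(\vp-\psi)\|\to0$ for all densities $\vp,\psi$.
\end{mtheorem}

\begin{mtheorem}\label{t:sharp}
Let $M=\Sone$, let $\la>1$, and let $\om$ be a modulus.
\begin{enumerate}[\upshape(i)]
\item Suppose $\sum v_n^2<\infty$ and~\eqref{e:B} fails. Then there are a modulus $\tilde\om$, equal to $\om$ near $0$, a single map $f\in\cF(\la,\tilde\om)$, and smooth positive densities $\vp,\psi$ with $\|\cP_{f^n}(\vp-\psi)\|\ge1$ for all $n$.
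\item Let $D\ge\la$ be an integer. There are $c>0$ and positive Lipschitz densities $\vp,\psi$ such that for each $n\ge1$ some sequence in $\cF(\la,\om)$ has $\|\cP_{F_n}(\vp-\psi)\|\ge c\,\om(D^{-n})$. If $\om$ is not H\"older, there is a single sequence for which this norm does not decay exponentially.
\end{enumerate}
\end{mtheorem}

\begin{remark}
Condition~\eqref{e:B} depends only on the germ of $\om$ at $0$. For square summable $(v_n)$ it is therefore the exact condition on this germ that forces memory loss. If $\om(t)=\beta\log\la/\log(1/t)$ near $0$, memory is lost at the rate $O(n^{\beta-1})$ for $\beta<1$ and $O(1/\log n)$ for $\beta=1$, and it may be kept forever for $\beta>1$. By~(ii), the H\"older hypothesis in~(c) is necessary, and the rate~(b) is optimal whenever $\la$ is an integer or $\om(t)=O(\om(t^2))$. We do not claim that the rate~(a) is optimal.
\end{remark}

\begin{remark}
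For a single map and $\om(t)=(\log(1/t))^{-a}$ with $a>1$, Kloeckner~\cite{Kl}, sharpening Fan and Jiang~\cite{FJ}, proves uniform convergence to equilibrium at the rate $n^{1-a}$. This gives $O(n^{1-a})$ for the quantity that we bound by $O(n^{-a})$. On the full shift, Bressaud, Fern\'andez and Galves~\cite{BFG} bound correlations by the sequence $\rho_n$ below when the potential is normalized. Normalizing a general potential costs them a summation of the variations, a step we avoid. Quas~\cite{Q} constructed nonergodic $\mathcal{C}^1$ expanding maps that preserve Lebesgue measure. The point of Theorem~\ref{t:sharp}(i) is the exact modulus, for every real $\la>1$.
\end{remark}

\subsection{Outline of proof}\label{ss:outline}
We write a density as a mixture of uniform densities on cells, and give a cell the \emph{level} $k$ if it becomes all of $M$ after $k$ steps. A map lowers the level by one, except that the variation of its Jacobian sends a small part of the mass to higher levels. Two such mixtures can be run side by side, and their components agree once they reach level $0$.

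The outcome is as follows. Let $w_0\ge w_1\ge\cdots$ be positive numbers tending to $0$, and put
\begin{equation}\label{e:rho}
\tilde u_j=e^{-(w_0+\dots+w_{j-1})},\qquad p_j=\tilde u_{j-1}-\tilde u_j,\qquad \rho_0=1,\qquad\rho_n=\sum_{j=1}^np_j\rho_{n-j}.
\end{equation}
Note that $p_j\le w_{j-1}$ and $\sum p_j=1-\exp(-\sum w_l)$. Let $L=\la\diam(M)/(\la-1)$.

\begin{proposition}\label{p:main}
Let the $f_i$ be $\la$-expanding and let $\vp,\psi$ be densities. Assume that for all $i\ge1$ and $l\ge0$:
\begin{enumerate}[\upshape(1)]
\item the values of $\log|\det Df_i|$ at the two ends of a path differ by at most $w_l$ whenever the $f_i$-image of the path has length at most $2L\la^{-l}$;
\item $\vp$ and $\psi$ oscillate by at most $Hw_l$ on sets of diameter at most $2L\la^{-l}$.
\end{enumerate}
Then $\|\cP_{F_n}(\vp-\psi)\|\le2H(1+w_0)\rho_n$.
\end{proposition}

Call $(w_l)$ \emph{adapted} if the sums $\sum_{l<n}(w_l-v_l)$ are bounded above, if $w_l=O(v_l)$ in case~(b), and if $w_l$ decays exponentially in case~(c).

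\begin{lemma}\label{l:rho}
If $(w_l)$ is adapted, then $\rho_n\le Cr_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:mod}]
Choose an integer $l_0\ge0$ with $\la^{l_0}\ge2L$ and put $w_l=\om(\la^{l_0-l})$. This sequence is adapted, since $w_l=v_{l-l_0}$ for $l\ge l_0$. A path is shorter than its image, so Proposition~\ref{p:main} applies, and Lemma~\ref{l:rho} gives the estimate. Every Lipschitz density has modulus $H\om$ for some $H$, by concavity. The last assertion follows by approximation in $L^1$.
\end{proof}

\begin{proof}[Proof of~\eqref{e:upper}]
Let $f\in\cE(\la,\Ga)$, and let $\sigma_1\le\dots\le\sigma_d$ be the singular values of $Df$ along a unit speed path whose image has length at most $r$. Writing $Df$ in parallel frames, we see that each $\sigma_j$ is $\Ga$-Lipschitz. The path has length at most $r$, so each $\sigma_j$ changes by at most $\Ga r$. For the smallest one we have more: $\int\sigma_1\le r$, so $\sigma_1^2$ changes by at most $2\Ga r$. As $\sigma_j\ge1$, the Jacobians at the two ends have ratio at most $(1+2\Ga r)^{1/2}(1+\Ga r)^{d-1}$. Thus Proposition~\ref{p:main} applies to all Lipschitz densities with
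\[
w_l=\big(d-\tfrac12\big)\log(1+4L\Ga\la^{-l}),\qquad W:=\sum_{l\ge0}w_l=(2d-1)\frac{(\log\Ga)^2}{4\log\la}+O(\log\Ga).
\]
Since $p_j\le C\Ga\la^{-j}$, there is $C_1=C_1(M,\la)$ such that for $0<\alpha\le\frac12\log\la$,
\[
\sum_jp_je^{\alpha j}\le1-e^{-W}+\alpha\sum_jjp_je^{\alpha j}\le1-e^{-W}+C_1\Ga\alpha .
\]
Take $\alpha=e^{-W}/(C_1\Ga)$. Induction in~\eqref{e:rho} gives $\rho_n\le e^{-\alpha n}$. Hence $\Lambda(\la,\Ga)\le e^{-\alpha}$, which implies~\eqref{e:upper}.
\end{proof}

\subsection{Details of proof}\label{ss:details}
We first introduce Berbee's chain. Let $R,R_1,R_2,\dots$ be independent random variables in $\{0,1,\dots\}$ with $\PP(R\le l)=\PP(R_i\le l)=e^{-w_l}$. Given an independent initial state $X_0\in\{0,1,\dots\}$, set
\[
X_i=\max(X_{i-1}-1,R_i),\qquad\tau=\min\{i\ge0:X_i=0\}.
\]

\begin{lemma}\label{l:chain}
We have $\rho_n\le1/(\tilde u_0+\dots+\tilde u_n)$. If $\PP(X_0>l)\le Hw_l$ for all $l\ge0$, then $\PP(\tau>n)\le H(1+w_0)\rho_n$.
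\end{lemma}

\begin{proof}
Start the chain at $0$. Then $X_j=0$ exactly when $R_{j-l}\le l$ for $0\le l<j$, which has probability $\tilde u_j$. Let $\rho'_n$ be the probability that $X_1,\dots,X_n$ are all nonzero. Splitting according to the last zero up to time $n$ gives $\sum_{j=0}^n\tilde u_j\rho'_{n-j}=1$. The difference of two consecutive identities is the recursion~\eqref{e:rho}, so $\rho'_n=\rho_n$. This sequence is nonincreasing, and the first claim follows.

The function $h(k)=\PP(\tau>n\mid X_0=k)$ is nondecreasing, $h(0)=0$, and $\EE h(R)=\rho_{n+1}$. Since $w_l\le(1+w_0)\PP(R>l)$,
\[
\EE h(X_0)=\sum_l\big(h(l+1)-h(l)\big)\PP(X_0>l)\le H(1+w_0)\EE h(R).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:renewal}
Let $x_n\ge0$ and $0\le q_k\le Av_k$, with $q:=\sum_{k\ge1}q_k<1$. Suppose $x_n\le\sum_{k=1}^nq_kx_{n-k}+Av_n$ for all $n\ge0$. If $(v_n)$ is subexponential, then $x_n\le Cv_n$. If $(v_n)$ is replaced by any exponentially decaying sequence, then $x_n\le Ce^{-\alpha n}$. The constants do not depend on $(x_n)$.
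\end{lemma}

\begin{proof}
In the first case, induction gives $x_n\le B:=Av_0/(1-q)$. Suppose $x_j\le Cv_j$ for $j<n$, where $n\ge2K$. Splitting the sum at $K$ and $n-K$,
\[
\frac{x_n}{v_n}\le C\Big(q\frac{v_{n-K}}{v_n}+\frac A{v_n}\sum_{k=K}^{n-K}v_kv_{n-k}\Big)+KAB\frac{v_{n-K}}{v_n}+A .
\]
Choose $K$ and then $n_0$ so that for $n\ge n_0$ the bracket is at most $(1+q)/2$ and $v_{n-K}\le2v_n$. The induction then closes for large $C$. In the second case, choose $z>1$ with $\sum q_kz^k<1$ and $\sup v_nz^n<\infty$. By induction $x_nz^n$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:rho}]
In case~(a), use Lemma~\ref{l:chain} and $\tilde u_j\ge u_j/C$. In cases~(b) and~(c), apply Lemma~\ref{l:renewal} to~\eqref{e:rho}.
\end{proof}

We state the coupling abstractly, as it is needed again in Section~\ref{s:pw}. Fix $n$, and suppose that for $0\le i\le n$ we are given nonempty sets of densities $\cK_i(0)\subset\cK_i(1)\subset\cdots$. For a density $h$ and a random variable $X$, write $h\prec_iX$ if $h$ is a countable convex combination $\sum_\nu c_\nu h_\nu$ with $h_\nu\in\cK_i(k_\nu)$ and
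\[
\sum_{\nu:\,k_\nu>l}c_\nu\le\PP(X>l)\qquad\text{for all }l\ge0 .
\]
We refer to $k_\nu$ as the level of the term. Let $\Delta_i(k)\le2$ be the $L^1$-diameter of $\cP_{F_{n,i+1}}\cK_i(k)$.

\begin{lemma}\label{l:coupling}
Assume that for $1\le i\le n$ and $k\ge0$,
\begin{equation}\label{e:step}
\cP_{f_i}h\prec_i\max(k-1,R)\qquad\text{for all }h\in\cK_{i-1}(k).
\end{equation}
If $\vp,\psi\prec_0X_0$, then $\|\cP_{F_n}(\vp-\psi)\|\le2\PP(\tau>n)+\EE[\Delta_\tau(0);\,\tau\le n]$.
\end{lemma}

\begin{proof}
Let $h,h'\prec_iX$, and realize $X$ as a nondecreasing function on $(0,1)$. Lay out the terms of $h$ on $(0,1)$ as intervals of lengths $c_\nu$, with lower levels to the left. This gives $h=\int_0^1h_y\,dy$ with $h_y\in\cK_i(X(y))$ for almost every $y$. Doing the same for $h'$, we obtain
\[
\|\cP_{F_{n,i+1}}(h-h')\|\le\EE\Delta_i(X).
\]
In particular $\|\cP_{F_n}(\vp-\psi)\|\le\EE\Delta_0(X_0)$, and~\eqref{e:step} gives $\Delta_{i-1}(k)\le\EE\Delta_i(\max(k-1,R))$. So $\Delta_i(X_i)$ is a submartingale. Stop it at $\min(\tau,n)$.
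\end{proof}

It remains to construct the cells. Each $f_i$ is a finite covering of $M$, and we choose its inverse branches backward in time, much as one builds a self-affine tile. The cells need not be connected.

\begin{lemma}\label{l:cells}
Let $f_1,\dots,f_n$ be $\la$-expanding. There are Borel maps $g_{i,a}:M\to M$, with $a$ in a finite set depending on $i$, such that the points $g_{i,a}x$ list $f_i^{-1}x$ without repetition and the following holds. Define Borel partitions $\xi_{i,l}$, $0\le l\le n-i$, by
\[
\xi_{i,0}=\{M\},\qquad\xi_{i-1,l+1}=\bigcup_a\{g_{i,a}B:B\in\xi_{i,l}\}.
\]
Then $\xi_{i,l+1}$ refines $\xi_{i,l}$. If $x,y$ lie in one element of $\xi_{i,l}$, then $\dist(x,y)\le2L\la^{-l}$, and for $i\ge1$ the points $g_{i,a}x$ and $g_{i,a}y$ are joined by a path whose $f_i$-image has length at most $2L\la^{-l}$.
\end{lemma}

\begin{proof}
Let $\pi:\tilde M\to M$ be the universal cover and fix $o\in\tilde M$. For $a\in f_i^{-1}(\pi o)$ choose $\tilde a\in\pi^{-1}a$ within distance $\diam M$ of $o$. The lift of $f_i$ sending $\tilde a$ to $o$ is a diffeomorphism of $\tilde M$; let $G_{i,a}$ be its inverse. It is $\la^{-1}$-Lipschitz. Since $L/\la+\diam M=L$, it maps the closed ball $V$ of radius $L$ about $o$ into itself. By uniqueness of lifts, the points $\pi G_{i,a}\tilde x$ list $f_i^{-1}(\pi\tilde x)$ without repetition.

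Take any Borel section $s_n:M\to V$ of $\pi$. Given $s_i$, put $g_{i,a}=\pi G_{i,a}s_i$. The Borel sets $g_{i,a}M=\{y:g_{i,a}f_iy=y\}$ partition $M$, so the rule $s_{i-1}g_{i,a}=G_{i,a}s_i$ defines a Borel section $s_{i-1}:M\to V$. The refinement property follows by induction on $l$. For $B\in\xi_{i,l}$, the set $s_iB$ lies in the image of $V$ under $l$ of the contractions, so its diameter is at most $2L\la^{-l}$. The required path is the image under $\pi G_{i,a}$ of a minimizing geodesic from $s_ix$ to $s_iy$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Fix $n$. For $k\le n-i$ let $\cK_i(k)$ consist of the densities $\one_A/m(A)$ with $A\in\xi_{i,j}$ and $j\le k$. For $k>n-i$ let it consist of all densities. Then $\cK_i(0)=\{1\}$, so $\Delta_i(0)=0$.

Given a density $h$ at time $i$, put $h_l=\sum_{B\in\xi_{i,l}}(\inf_Bh)\one_B$. These functions increase with $l$, and
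\[
h=h_0+\sum_{l=1}^{n-i}(h_l-h_{l-1})+(h-h_{n-i})
\]
is a decomposition into terms of levels $0,\dots,n-i+1$. For $l\le n-i$, the mass at levels above $l$ is $\int(h-h_l)\,dm$. By hypothesis~(2), $\vp,\psi\prec_0X_0$ with $\PP(X_0>l)=\min(1,Hw_l)$.

Property~\eqref{e:step} is trivial if $k-1>n-i$. Otherwise, for $A\in\xi_{i-1,j}$ with $j\le k$, the image of $\one_A/m(A)$ is
\[
h(x)=\frac1{m(A)}\sum_a\frac{\one_A(g_{i,a}x)}{|\det Df_i(g_{i,a}x)|}.
\]
Let $\max(k-1,0)\le l\le n-i$ and $B\in\xi_{i,l}$. Each numerator is constant on $B$, because $g_{i,a}B\in\xi_{i-1,l+1}$. Each denominator varies on $B$ by a factor of at most $e^{w_l}$, by hypothesis~(1) and Lemma~\ref{l:cells}. Hence $h_l\ge e^{-w_l}h$, and the mass above level $l$ is at most $\PP(R>l)$. This proves~\eqref{e:step}. Now apply Lemmas~\ref{l:coupling} and~\ref{l:chain}.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{t:rate}}
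It suffices to treat the circle: on a torus, take the product with a linear expanding map and use densities that depend only on the first coordinate. In this subsection $\Ga$ is large and constants depend only on $\la$. Put $A=1/(\la-1)$. If $f'\ge\la$ and $f'$ is $\Ga$-Lipschitz, then $(\cP_fh)'=\cP_f(h'/f'-hf''/f'^2)$ almost everywhere for Lipschitz $h$. For a composition $F$ of $j$ such maps, this gives the standard Lasota--Yorke inequality
\begin{equation}\label{e:LY}
\|(\cP_Fh)'\|\le\la^{-j}\|h'\|+A\Ga\|h\| .
\end{equation}

We first build two wells that hold their mass for a long time. Fix a continuous $\Psi:\Sone\to[-1,1]$ equal to $1$ on $[0,\frac14]$ and to $-1$ on $[\frac12,\frac34]$.

\begin{lemma}\label{l:wells}
There are an integer $n$ with $\log n\ge\frac{(\log\Ga)^2}{4\log\la}-C\log\Ga\log\log\Ga$ and orientation preserving maps $f_1,\dots,f_n\in\cE(\la,\Ga)$ such that the first Fourier coefficient of $\Psi\circ F_n$ exceeds $\frac14$ in absolute value.
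\end{lemma}

\begin{proof}
Set
\[
\eta=\frac1{\log\Ga},\qquad C_0=2+\frac{64\la}{\log\la},\qquad\mu=\frac\la{1-C_0\eta}\le2\la,\qquad s_k=\eta\,\Ga^{1/2}\mu^{-k/2}.
\]
Let $q$ be the number of $k\ge0$ with $s_k\ge2\mu$, so that $q\eta\le1/\log\la$. Let $\Pi=\prod_{k<q}(s_k/\mu)$ and $n=\lfloor\Pi/\Ga^2\rfloor$. Summing an arithmetic progression,
\[
\log\Pi=\frac{(\log(\eta^2\Ga))^2}{4\log\mu}+O(\log\Ga),
\]
so $n$ has the required size.

Put $b_0=\frac14$, $D_i=\lceil4\mu b_{i-1}\rceil$ and $b_i=\mu b_{i-1}/D_i$. Then $\frac18<b_i\le\frac14$ for all $i$. Let $B_i=[0,b_i]$. Divide $B_{i-1}$ into $D_i$ intervals of length $b_i/\mu$, and divide each of these into a \emph{branch} of relative length $1-\eta$ followed by a \emph{hole} of relative length $\eta$. The map $f_i$ will send each branch of $B_{i-1}$ increasingly onto $B_i$.

Let $Y_{i,0}$ be the union of the holes in $B_i$. Let $Y_{n,k}=\emptyset$ for $k\ge1$, and let $Y_{i-1,k+1}$ be the set of points in the branches of $B_{i-1}$ that $f_i$ sends into $Y_{i,k}$. Then $Y_{i,k}$ consists of at most $D_{i+1}\cdots D_{i+k+1}\le2\mu^{k+1}$ intervals. We define $f_n,f_{n-1},\dots,f_1$ in this order, maintaining
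\begin{equation}\label{e:Y}
m(Y_{i,k})\le\eta b_i\prod_{j<k}\frac\mu{s_j}\le\eta b_i2^{-k}\qquad\text{for }0\le k\le q .
\end{equation}

Suppose the sets $Y_{i,k}$ are known and satisfy~\eqref{e:Y}. For $\sigma\in[\la,2\mu]$ define $s>0$ on $B_i$ by
\[
s(y)^2=\max\Big\{\sigma^2,\ \max_{k<q}\big(s_k^2-\Ga\dist(y,Y_{i,k})\big)\Big\}.
\]
We have $s=\sigma$ outside a set of measure at most
\[
\sum_{k<q}\big(\eta b_i2^{-k}+4\mu^{k+1}s_k^2/\Ga\big)\le2\eta b_i+8\la q\eta^2\le C_0\eta b_i .
\]
So $\int_{B_i}dy/s$ is at least $b_i/\mu$ for $\sigma=\la$, and it is at most $b_i/(2\mu)$ for $\sigma=2\mu$. Choose $\sigma$ so that it equals $(1-\eta)b_i/\mu$, the length of a branch. On a branch with left endpoint $x_0$, let $f_i$ be the inverse of $y\mapsto x_0+\int_0^y1/s$. There $f_i'=s\circ f_i\in[\la,\Ga^{1/2}]$, and $|f_i''|=\frac12|(s^2)'\circ f_i|\le\Ga$ almost everywhere. For $k<q$ we get $m(Y_{i-1,k+1})\le D_i\,m(Y_{i,k})/s_k$. Since $D_ib_i=\mu b_{i-1}$, this proves~\eqref{e:Y} at time $i-1$.

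We complete $f_i$ to a map with $f_i(x+\frac12)=f_i(x)+\frac12$ mod $1$. The arcs of $[0,\frac12]$ complementary to the branches have length at least $\eta/(16\la)$. On each of them let $f_i'$ be the linear interpolation of its prescribed end values plus a symmetric tent function based on the arc. The area of the tent is chosen in $[0,1)$ so that $f_i$ takes the prescribed value mod $1$ at the right end. Then $\la\le f_i'\le\Ga$ and $|f_i''|\le C\Ga^{1/2}/\eta+C/\eta^2\le\Ga$ on these arcs.

Suppose $x\in B_0$ first lands in a hole at time $t<n$. If $t\le q$, then $x\in Y_{0,t}$, and otherwise $F_{t-q}x\in Y_{t-q,q}$. By~\eqref{e:LY}, $\cP_{F_j}1\le1+A\Ga$ for all $j$. So by~\eqref{e:Y} these points have total measure at most $\eta+n(1+A\Ga)/\Pi=o(1)$. On the rest of $[0,\frac14]$ we have $\Psi\circ F_n=1$, and on its translate by $\frac12$ we have $\Psi\circ F_n=-1$. Therefore
\[
\int\Psi(F_nx)\cos2\pi(x-\tfrac18)\,dx\ge\frac{\sqrt2}\pi-\frac{2-\sqrt2}\pi-o(1)>\frac14 .
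\]
Finally, mollify the lifts of the $f_i$. This preserves the derivative bounds and changes $\Psi\circ F_n$ as little as we wish.
\end{proof}

To turn this finite-time statement into an asymptotic rate, we restart it indefinitely.

\begin{proof}[Proof of~\eqref{e:lower}]
Call a real Lipschitz function $\chi\ne0$ \emph{tame} if it has mean zero and $\|\chi'\|\le3A\Ga\|\chi\|$. Let $\chi$ be tame with $\|\chi\|=1$. Jackson's kernel $J_K$ is a nonnegative trigonometric polynomial of degree at most $K$ with integral $1$ and $\int_{-1/2}^{1/2}|x|J_K\,dx\le C/K$. Hence $\|\chi-J_K*\chi\|\le C\|\chi'\|/K\le\frac12$ for $K=\lceil C_1\Ga\rceil$ and a suitable constant $C_1$. It follows that $|\hat\chi(k)|\ge1/(4K)$ for some $1\le k\le K$.

Let $F_n$ be as in Lemma~\ref{l:wells}. The first Fourier coefficient of the function
\[
t\mapsto\int\chi(x)\,\Psi(F_n(kx+t))\,dx
\]
is $\hat\chi(-k)$ times that of $\Psi\circ F_n$. Fix $t$ for which the integral is at least $1/(16K)$ in absolute value. The map $x\mapsto F_n(kx+t)$ is a composition of maps in $\cE(\la,C_2\Ga)$, for a constant $C_2$: treat $kx+t$ as a separate map if $k\ge\la$, and absorb it into $f_1$ if not. All these maps but the first lie in $\cE(\la,\Ga)$. Let $\chi_j$ be the image of $\chi$ after $j$ of them. The norms $\|\chi_j\|$, $j\le n$, are nonincreasing and at least $1/(16K)$, while $\|\chi_j'\|\le C\Ga$ by~\eqref{e:LY}.

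Let $T=\lceil(\log\Ga)^2\rceil$. Since $n/T$ is much larger than $\log K$, there is $j\in[n/2,n-T]$ with $\|\chi_j\|\le2\|\chi_{j+T}\|$. Then~\eqref{e:LY} gives
\[
\|\chi_{j+T}'\|\le C\Ga\la^{-T}+2A\Ga\|\chi_{j+T}\|\le3A\Ga\|\chi_{j+T}\|.
\]
Thus every tame function can be carried to a tame function by at least $n/2$ maps, its norm dropping by a factor of at most $16K$. Repeat this forever, starting from $\cos2\pi x=\vp-\psi$ with $\vp,\psi=1\pm\frac12\cos2\pi x$. We obtain
\[
\Lambda(\la,C_2\Ga)\ge(16K)^{-2/n}\ge1-\frac{2\log(16K)}n .
\]
Replacing $\Ga$ by $\Ga/C_2$ gives~\eqref{e:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}
For~(i) we insert gaps into the map $Tx=\la x$ mod $1$ of $[0,1)$, and make the new map as steep on the gaps as $\om$ permits. Define gap lengths by $\ell_0=1$ and
\begin{equation}\label{e:ell}
\ell_{n-1}=2\la\int_0^{\ell_n/2}e^{\om(t)}\,dt .
\end{equation}

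\begin{lemma}\label{l:gaps}
If $\sum v_k^2<\infty$, then $\la^n\ell_n\le Cu_n$.
\end{lemma}

\begin{proof}
Put $z_k=\log(1/\ell_k)$ and $\bar\om(z)=\om(e^{-z})$, and write $z_k-z_{k-1}=\log\la+e_k$. Since $\ell_k\le\la^{-k}$, Jensen's inequality and~\eqref{e:ell} give
\[
\int_0^1\bar\om\big(z_k+\log(2/y)\big)\,dy\le e_k\le v_k .
\]
The function $\bar\om$ is nonincreasing, so for $\sigma\ge0$,
\begin{align*}
\log\la\sum_{k=1}^n\bar\om(z_k+\sigma)+\sum_kv_k^2
&\ge\sum_{k=1}^n\bar\om(z_k+\sigma)(z_{k+1}-z_k)\ge\int_{z_1+\sigma}^{z_{n+1}+\sigma}\bar\om\\
&\ge\int_0^{n\log\la}\bar\om-v_0(z_1+\sigma)\ge\log\la\sum_{k=1}^nv_k-v_0(z_1+\sigma).
\end{align*}
Take $\sigma=\log(2/y)$ and integrate over $y\in(0,1)$. This gives $\sum_{k=1}^ne_k\ge\sum_{k=1}^nv_k-C$, and $\la^n\ell_n=\exp(-\sum_{k=1}^ne_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}\upshape(i)]
Let $Z_0=\{j/\la:j\in\mathbb{Z},\ 0<j<\la\}$, $Z_n=T^{-n}Z_0$ and $Z=\bigcup Z_n$. The $Z_n$ are disjoint, because $TZ_0=\{0\}$ and $T0=0$. By induction, for $z\in Z_n$ the interval $[z-\la^{-n-1},z)$ lies in $[0,1)$ and is mapped affinely onto $[0,1)$ by $T^{n+1}$. As $T^{n+1}$ vanishes on $Z_n$, these intervals are disjoint for fixed $n$. Hence $\#Z_n\le\la^{n+1}$.

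Put $\ell(z)=\ell_{n+n_0}$ for $z\in Z_n$. Since $\sum u_n<\infty$, Lemma~\ref{l:gaps} lets us choose $n_0$ so that $\sum_z\ell(z)\le\frac18$. Define
\[
\Phi(x)=\frac x8+\sum_{z\in Z,\ z\le x}\ell(z),\qquad G_z=(\Phi(z)-\ell(z),\Phi(z)),\qquad K=[0,\Phi(1)]\setminus\bigcup_zG_z .
\]
Then $K\subset[0,\frac14]$ is the closure of $\Phi([0,1))$, and $m(K)=\frac18$. Let $f(0)=0$ and
\[
f'(x)=\la\exp\max\big\{\om(\dist(x,K+\tfrac12\mathbb{Z})),\,b(x)\big\}.
\]
Here $b\ge0$ is Lipschitz and $\frac12$-periodic, and on $[0,\frac12]$ it is a sum of tent functions based on the finitely many intervals $G_z$, $z\in Z_0$, and $(\Phi(1),\frac12)$. By the intermediate value theorem we can choose their heights, from left to right, so that $f(\Phi(z))\in\mathbb{Z}$ for $z\in Z_0$ and $f(\frac12)\in\frac12+\mathbb{Z}$. Then $f$ defines a $\la$-expanding circle map commuting with the rotation by $\frac12$.

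The function $\log f'$ changes by at most $\max\{\om(t),\mathrm{Lip}(b)t\}$ over a distance $t$. Since~\eqref{e:B} fails, $\om$ is not Lipschitz, so its right derivative exceeds $\mathrm{Lip}(b)$ at some $t_0>0$. Continuing $\om|[0,t_0]$ linearly with this slope gives a modulus $\tilde\om$ with $f\in\cF(\la,\tilde\om)$.

We have $f'=\la$ on $K$, and $\int_{G_z}f'=\ell(Tz)$ for $z\in Z\setminus Z_0$ by~\eqref{e:ell}. Given $x\in[0,1)$, let $x_0$ be the largest point of $\{0\}\cup Z_0$ in $[0,x]$. Then $T$ maps $Z\cap(x_0,x]$ bijectively onto $Z\cap(0,Tx]$. So, mod $1$,
\[
f(\Phi(x))=\int_{\Phi(x_0)}^{\Phi(x)}f'=\frac{\la(x-x_0)}8+\sum_{z\in Z\cap(x_0,x]}\ell(Tz)=\Phi(Tx).
\]
Thus $K$ and $K+\frac12$ are disjoint and forward invariant. The images of the uniform densities on these sets stay at distance $2$. Take smooth positive densities $\vp$ and $\psi$ within $\frac12$ of them in $L^1$.
\end{proof}

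\begin{proof}[Proof of Theorem~\ref{t:sharp}\upshape(ii)]
Fix an even integer $Q\ge4$ with $Q>\la$, and a Lipschitz function $\chi$ with $|\chi|\le1$, $\chi=1$ on $[0,1/Q]$ and $\chi(x+\frac12)=-\chi(x)$. Let $\vp,\psi=1\pm\chi/2$. Given $c_k\ge0$ with $\sum c_k\le1$, put
\[
h(x)=\sum_{k\ge0}c_k\,\om(D^{-k})\sin(2\pi D^kx).
\]
By concavity, $h$ has modulus $2\pi\om$. On $[0,1/Q]$ let $f_1$ be the inverse of $y\mapsto Q^{-1}(y+\ve\int_0^yh)$, and elsewhere let $f_1x=Qx$. Since $h(0)=h(1)=\int h=0$, this is a $\mathcal{C}^1$ map. It lies in $\cF(\la,\om)$ for a small $\ve>0$ independent of $(c_k)$.

The transfer operator of $x\mapsto Qx$ annihilates $\chi$, so $\cP_{f_1}\chi=\ve h/Q$. Let $f_ix=Dx$ for $i\ge2$. The Fourier coefficient of $\cP_{F_n}\chi$ at the frequency $D$ is that of $\ve h/Q$ at $D^n$. Hence
\[
\|\cP_{F_n}(\vp-\psi)\|\ge\frac\ve{2Q}\,c_n\,\om(D^{-n}).
\]
Take $c_n=1$ for the first assertion, and $c_k=(k+2)^{-2}$ for all $k$ for the second.
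\end{proof}

\section{Time-dependent $1D$ piecewise expanding maps}\label{s:pw}

\subsection{Statement of results}
As in~\cite{OSY}, we now take $\la>2$. Fix also $\Ga\ge\la$, $\delta\in(0,\frac14]$ and a modulus $\om$ with
\begin{equation}\label{e:l2}
\sum_nv_n^2<\infty .
\end{equation}
Let $\cG$ be the set of maps $f:\Sone\to\Sone$, each with a finite partition $\cA_1(f)$ into arcs of length at least $2\delta$, such that in the interior of each arc $f$ is $\mathcal{C}^1$, $\la\le|f'|\le\Ga$, and $\log|f'|$ oscillates by at most $\om(|B|)$ on every subarc $B$. The set of endpoints of $\cA_1(f)$ is $\Omega(f)$. We use the mixing hypothesis of~\cite{OSY}, phrased as follows.

\begin{definition}
A map $g\in\cG$ is \emph{enveloping} if there is $N\ge1$ such that for every $I\in\cA_1(g)$ and $z\in\Sone$, some $x\in I$ satisfies $g^Nx=z$ and $x,gx,\dots,g^{N-1}x\notin\Omega(g)$.
\end{definition}

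Infima and oscillations of densities are taken in the essential sense. Let $\cD_H$ be the set of densities $h$ for which there is a measure $\nu$ of mass at most $H$ such that $h$ oscillates by at most $H\om(|B|)+\nu(B)$ on every open arc $B$. It contains all densities of variation at most $H$, and all densities with modulus $H\om$.

\subsubsection{Local result}
Let $\cU_\ve(g)$ be the set of $f\in\cG$ such that $\Omega(f)$ lies in the $\ve$-neighborhood of $\Omega(g)$, and $\dist(fx,gx)<\ve$ for $x$ outside this neighborhood. The derivatives of $f$ and $g$ need not be close.

\begin{mtheorem}\label{t:local}
Let $g\in\cG$ be enveloping. There are $\ve>0$ and $C$ such that for all $f_i\in\cU_\ve(g)$, $H>0$ and $\vp,\psi\in\cD_H$,
\begin{equation}\label{e:pw}
\|\cP_{F_n}(\vp-\psi)\|\le C(1+H)r_n\qquad\text{for all }n\ge0 .
\end{equation}
\end{mtheorem}

\subsubsection{Global result}
Call $\gamma:[a,b]\to\cG$ continuous if, for every $t$ and $\ve>0$, we have $\gamma(s)\in\cU_\ve(\gamma(t))$ for all $s$ near $t$.

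\begin{mtheorem}\label{t:global}
Let $\gamma:[a,b]\to\cG$ be a continuous curve of enveloping maps. There are $\delta_0>0$ and $C$ such that~\eqref{e:pw} holds for all $\vp,\psi\in\cD_H$ whenever $f_i=\gamma(t_i)$ and $|t_{i+1}-t_i|\le\delta_0$ for all $i$.
\end{mtheorem}

\begin{remark}
Theorems~2 and~3 of~\cite{OSY} follow by taking $\om$ linear. In general, \eqref{e:B} implies memory loss for all densities, by approximation in $L^1$. This condition cannot be weakened, since the map of Theorem~\ref{t:sharp}(i) is enveloping with $\Omega=\{0\}$ and $N=1$. Taking $D=Q$ in the proof of Theorem~\ref{t:sharp}(ii) shows that the rate~(b) is optimal in Theorem~\ref{t:local} when $\om(t)=O(\om(t^2))$.
\end{remark}

\subsection{Proof of local result}
Call an open arc \emph{long} if its length is in $[\delta,2\delta]$. Both theorems rest on the following statement.

\begin{proposition}\label{p:pw}
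Let $f_i\in\cG$, and suppose there is $N\ge1$ such that every $F_{i+N,i+1}$ maps every long arc onto $\Sone$. Then~\eqref{e:pw} holds, with constants depending only on $\cG$ and $N$.
\end{proposition}

The cells of Section~\ref{s:exp} are not available, and we replace them by arcs that are about to become long. The proof has three steps.

\smallskip\noindent\emph{Step 1.} We bound the delays caused by cutting. This is a growth lemma of the kind used for billiards~\cite{Ch}. It is weakened by the unbounded distortion, but under~\eqref{e:l2} the total loss is finite.

\smallskip\noindent\emph{Step 2.} We verify~\eqref{e:step} and decompose the densities in $\cD_H$.

\smallskip\noindent\emph{Step 3.} Components of level $0$ no longer coincide, so we match a fixed fraction of them and start again.

\medskip\noindent\textbf{Step 1.} Fix a time $i$. An open arc $B$ has \emph{generation} $j\ge0$ if $F_{i+k,i+1}B$ avoids $\Omega(f_{i+k+1})$ for $0\le k<j$, and $F_{i+j,i+1}$ maps $B$ diffeomorphically onto an arc of length at most $2\delta$. It is \emph{ripe} if this image is long. The $k^{\text{th}}$ image of an arc of generation $j$ has length at most $\la^{k-j}$. So $|F_{i+j,i+1}'|$ varies on the arc by a factor of at most $e^{v_1+\dots+v_j}\le1/u_j$.

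We divide an arc $B$ of generation $j$ into \emph{children} of generation $j+1$, ignoring endpoints. Its $j^{\text{th}}$ image contains at most one point of $\Omega(f_{i+j+1})$, and we cut there. If the next image of a piece has length greater than $2\delta$, counted with multiplicity, we cut the piece further into parts with long images. Thus $B$ has at most $4\Ga$ children, and at most two of them are not ripe.

Let $I$ be a ripe arc of generation $j$. For $l\ge j$, let $\zeta_l$ be its partition into descendants of generation $l$. For $x\in I$, let $\sigma_l(x)$ be the largest $s\in[j,l]$ such that the element of $\zeta_s$ containing $x$ is ripe, and let $B_l(x)$ be that element. Put $\theta=2/\la<1$.

For ripe $B\in\zeta_s$ and $l\ge s$, the set $B\cap\{\sigma_l=s\}$ is a union of at most $2^{l-s}$ elements of $\zeta_l$. Each has length at most $\la^{-l}$, and if $l>s$ its $s^{\text{th}}$ image has length at most $\delta\la^{s-l}$. The $s^{\text{th}}$ image of $B$ has length at least $\delta$. Therefore
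\begin{equation}\label{e:growth}
m(B\cap\{\sigma_l=s\})\le\min\big\{2^{l-s}\la^{-l},\ \theta^{l-s}|B|/u_s\big\}.
\end{equation}
Write $\langle\cdot\rangle$ for the average over $I$. Since $v_{\sigma_l}=\sum_s(v_s-v_{s+1})\one_{\{\sigma_l\le s\}}$, we deduce
\begin{equation}\label{e:vt}
\langle v_{\sigma_l}\rangle\le\tilde v_l:=\sum_{s\ge0}(v_s-v_{s+1})\min\Big\{1,\frac{\theta^{l-s}}{(1-\theta)u_s}\Big\}.
\end{equation}

\begin{lemma}\label{l:adapted}
For every $A>0$, the sequence $w_l=\tilde v_l+A\theta^l$ decreases to $0$ and is adapted.
\end{lemma}

\begin{proof}
The first claim follows from dominated convergence. The terms with $s\ge l$ in~\eqref{e:vt} add up to $v_l$. Summing the others first over $l$,
\[
\sum_l(\tilde v_l-v_l)\le C\sum_s(v_s-v_{s+1})\Big(1+\sum_{k<s}v_k\Big)\le C\Big(v_0+\sum_kv_k^2\Big)<\infty .
\]
In cases~(b) and~(c), $u_s$ is bounded below, so $\tilde v_l\le C\sum_{s\le l}v_s\theta^{l-s}$. This is $O(v_l)$ if $v_{l+1}/v_l\to1$, and it decays exponentially if $v_l$ does.
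\end{proof}

We use this sequence $(w_l)$ to define $R$, fixing $A\ge2$ so large that
\begin{equation}\label{e:A}
e^{-w_l}\le\max\{e^{-\tilde v_l}-\theta^l,\ (1-\theta)e^{-v_0}\}\qquad\text{for all }l .
\end{equation}
This is possible because $\tilde v_l\le v_0$: use the first entry when $\theta^l\le\frac12e^{-v_0}$, and the second otherwise.

\medskip\noindent\textbf{Step 2.} Let $\cK_i(k)$ consist of the densities $\one_I/|I|$, where $I$ is ripe of generation at most $k$ at time $i$.

\begin{lemma}\label{l:pwstep}
Property~\eqref{e:step} holds. Moreover, every $h\in\cD_H$ satisfies $h\prec_iX_0$ for all $i$, where $\PP(X_0>l)=\min(1,Hw_l)$.
\end{lemma}

\begin{proof}
Let $I$ be ripe of generation $j\le k$ at time $i-1$. For $l\ge\max(j,1)$ and $x\in I$ with $\sigma_l(x)\ge1$, put $J_l(x)=\inf_{B_l(x)}1/|f_i'|$. In all other cases put $J_l(x)=0$. Then $J_l-J_{l-1}$ is a nonnegative combination of indicators of ripe arcs $B\in\zeta_l$. For such $B$ we have $\cP_{f_i}(|f_i'|\one_B)=\one_{f_iB}$, and $f_iB$ is ripe of generation $l-1$ at time $i$. So $\cP_{f_i}(|f_i'|J_l)/|I|$ is a part of $\cP_{f_i}\one_I/|I|$ made of terms of level at most $l-1$. For $l\ge\max(j,1)$ its mass is
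\[
\big\langle|f_i'|J_l\big\rangle\ge\big\langle e^{-v_{\sigma_l}}\one_{\{\sigma_l\ge1\}}\big\rangle\ge\max\{e^{-\tilde v_l}-\theta^l,\ (1-\theta)e^{-v_0}\}\ge e^{-w_{l-1}}.
\]
Here we used Jensen's inequality, \eqref{e:vt}, \eqref{e:A}, and the bound $\langle\one_{\{\sigma_l=0\}}\rangle\le\theta^l$ from~\eqref{e:growth}. These masses tend to $1$, and~\eqref{e:step} follows.

For $h\in\cD_H$, divide $\Sone$ into long arcs, apply Step~1 to each of them with $j=0$, and put $h_l(x)=\inf_{B_l(x)}h$, $h_{-1}=0$. Again $h_l-h_{l-1}$ is a nonnegative combination of indicators of ripe arcs of generation $l$. By~\eqref{e:vt} and the first bound in~\eqref{e:growth},
\[
\int(h-h_l)\,dm\le H\tilde v_l+\sum_{s\le l}\nu(\Sone)\,2^{l-s}\la^{-l}\le H(\tilde v_l+2\theta^l)\le Hw_l .\qedhere
\]
\end{proof}

\medskip\noindent\textbf{Step 3.} Let $I$ be a long arc and $h=\cP_{F_{i+N,i+1}}\one_I/|I|$. By the covering hypothesis, $h\ge\kappa:=\Ga^{-N}$ almost everywhere. Also, $h$ is a sum of at most $(4\Ga)^N$ terms, one for each element of $\zeta_N$. Each term is supported on an arc and bounded by $1/\delta$, and its logarithm oscillates by at most $N\om(|B|)$ on subarcs $B$ of that arc. Placing point masses at the ends of these arcs, we see that
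\begin{equation}\label{e:match}
\frac{h-\kappa}{1-\kappa}\in\cD_{H^*}
\end{equation}
for some $H^*$ depending only on $\cG$ and $N$.

\begin{proof}[Proof of Proposition~\ref{p:pw}]
Let $x_n$ be the supremum over $i$ of the $L^1$-diameter of $\cP_{F_{i+n,i+1}}\cK_i(0)$, and let $x_n=2$ for $n<0$. This sequence is nonincreasing. Let $\tau_H$ be the hitting time $\tau$ for the initial state in Lemma~\ref{l:pwstep}. Lemmas~\ref{l:chain}, \ref{l:rho} and~\ref{l:adapted} give $\PP(\tau_H>n)\le CHr_n$. Lemma~\ref{l:coupling}, started at time $i$, gives
\begin{equation}\label{e:restart}
\|\cP_{F_{i+n,i+1}}(\vp-\psi)\|\le\EE\,x_{n-\tau_H}\qquad\text{for }\vp,\psi\in\cD_H .
\end{equation}
Put $S=N+\tau_{H^*}$, so that $\PP(S>n)\le Cr_n$. Any two elements of $\cK_i(0)$ have the constant $\kappa$ in common after $N$ steps. By~\eqref{e:match} and~\eqref{e:restart}, $x_n\le(1-\kappa)\EE\,x_{n-S}$ for $n\ge N$. Consequently
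\[
x_n\le(1-\kappa)\sum_{k=1}^n\PP(S=k)\,x_{n-k}+2\PP(S>n)\qquad\text{for all }n\ge0 .
\]
In cases~(b) and~(c), Lemma~\ref{l:renewal} yields $x_n\le Cr_n$. In case~(a), iterate the inequality, with $S_1,S_2,\dots$ independent copies of $S$. As $(u_j)$ is decreasing, $U_n\le kU_{\lfloor n/k\rfloor}$, and so
\[
x_n\le2\sum_{k\ge1}(1-\kappa)^{k-1}\PP(S_1+\dots+S_k>n)\le2\sum_{k\ge1}(1-\kappa)^{k-1}k\,\PP(S>\lfloor n/k\rfloor)\le\frac C{U_n}.
\]

Finally we insert $x_n\le Cr_n$ into~\eqref{e:restart}. In cases~(a) and~(c), use $\EE\,x_{n-\tau_H}\le x_{\lceil n/2\rceil}+2\PP(\tau_H>\lfloor n/2\rfloor)$. In case~(b),
\[
\EE\,x_{n-\tau_H}\le x_n+CH\sum_{k=1}^nv_kv_{n-k}+2\PP(\tau_H>n)\le C(1+H)v_n .\qedhere
\]
\end{proof}

Theorem~\ref{t:local} follows from Proposition~\ref{p:pw} and the next lemma. Its proof is the perturbation argument of~\cite{OSY}, which we repeat to show that it needs only uniform closeness.

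\begin{lemma}\label{l:cover}
If $g\in\cG$ is enveloping, there are $N(g)$ and $\ve(g)>0$ such that every map in $\cU_{\ve(g)}(g)$ is onto, and every composition of at least $N(g)$ such maps sends every long arc onto $\Sone$.
\end{lemma}

\begin{proof}
Let $J_0$ be an open arc and $J_{k+1}=g(J_k\setminus\Omega(g))$. As long as $J_k$ contains the interior of no element of $\cA_1(g)$, each arc in it meets $\Omega(g)$ at most once. Then either $J_{k+1}=\Sone$ or the length of the longest arc grows by a factor of at least $\la/2>1$. So some $J_k$ contains the interior of an element, and by the enveloping property $J_k=\Sone$ for a larger $k$.

Each $z\in\Sone$ is then interior to $g^kB$ for a closed arc $B\subset J_0$ such that $B,gB,\dots,g^{k-1}B$ avoid $\Omega(g)$ and $g^k|B$ is injective. For small $\ve$, any composition of $k$ maps in $\cU_\ve(g)$ is continuous on $B$ and uniformly close to $g^k$ there. Its image therefore contains a fixed neighborhood of $z$. By compactness, for small $\ve$ all these compositions send $J_0$ onto $\Sone$.

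The enveloping property also gives $g(\Sone\setminus\Omega(g))=\Sone$, so by the same argument all maps near $g$ are onto. To finish, apply the above to finitely many arcs $J_0$, chosen so that every long arc contains one of them.
\end{proof}

\subsection{Proof of global result}

\begin{proof}[Proof of Theorem~\ref{t:global}]
Each $t\in[a,b]$ has a relatively open neighborhood that $\gamma$ maps into $\cU_{\ve(\gamma(t))}(\gamma(t))$. Choose a finite subcover, and let $N$ be the largest of the corresponding numbers $N(\gamma(t))$. Choose $\delta_0$ so that every subinterval of $[a,b]$ of length at most $N\delta_0$ lies in one member of the subcover. If $|t_{i+1}-t_i|\le\delta_0$ for all $i$, then any $N$ consecutive maps lie in one of the chosen sets $\cU_{\ve(g)}(g)$. By Lemma~\ref{l:cover}, their composition sends every long arc onto $\Sone$, and Proposition~\ref{p:pw} applies.
\end{proof}

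\begin{thebibliography}{99}

\bibitem{Be} H.~Berbee, \emph{Uniqueness of Gibbs measures and absorption probabilities}, Ann. Probab. \textbf{17} (1989), 1416--1431.

\bibitem{Bo} R.~Bowen, \emph{A horseshoe with positive measure}, Invent. Math. \textbf{29} (1975), 203--204.

\bibitem{BFG} X.~Bressaud, R.~Fern\'andez, and A.~Galves, \emph{Decay of correlations for non H\"olderian dynamics. A coupling approach}, Electron. J. Probab. \textbf{4} (1999), no.~3.

\bibitem{Ch} N.~Chernov, \emph{Advanced statistical properties of dispersing billiards}, J. Stat. Phys. \textbf{122} (2006), 1061--1094.

\bibitem{CR} J.-P.~Conze and A.~Raugi, \emph{Limit theorems for sequential expanding dynamical systems on $[0,1]$}, Contemp. Math. \textbf{430} (2007), 89--121.

\bibitem{DH} D.~Dolgopyat and Y.~Hafouta, \emph{Rates of convergence in CLT and ASIP for sequences of expanding maps}, arXiv:2401.08802.

\bibitem{FJ} A.~Fan and Y.~Jiang, \emph{On Ruelle--Perron--Frobenius operators. II. Convergence speeds}, Comm. Math. Phys. \textbf{223} (2001), 143--159.

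\bibitem{GOT} C.~Gupta, W.~Ott, and A.~T\"or\"ok, \emph{Memory loss for time-dependent piecewise expanding systems in higher dimension}, Math. Res. Lett. \textbf{20} (2013), 141--161.

\bibitem{JOP} A.~Johansson, A.~\"Oberg, and M.~Pollicott, \emph{Phase transitions in long-range Ising models and an optimal condition for factors of $g$-measures}, Ergodic Theory Dynam. Systems \textbf{39} (2019); arXiv:1611.04547.

\bibitem{Kl} B.~R.~Kloeckner, \emph{An optimal transportation approach to the decay of correlations for non-uniformly expanding maps}, Ergodic Theory Dynam. Systems \textbf{40} (2020); corrected version, arXiv:1711.08052.

\bibitem{KKM} A.~Korepanov, Z.~Kosloff, and I.~Melbourne, \emph{Explicit coupling argument for non-uniformly hyperbolic transformations}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{149} (2019), 101--130.

\bibitem{OSY} W.~Ott, M.~Stenlund, and L.-S.~Young, \emph{Memory loss for time-dependent dynamical systems}, Math. Res. Lett. \textbf{16} (2009), 463--475; arXiv:1210.0109.

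\bibitem{Q} A.~N.~Quas, \emph{Non-ergodicity for $C^1$ expanding maps and $g$-measures}, Ergodic Theory Dynam. Systems \textbf{16} (1996), 531--543.

\end{thebibliography}

\end{document}
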